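\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\GL}{{\rm GL}}\newcommand{\SL}{{\rm SL}}
\newcommand{\St}{{\rm St}}\newcommand{\Cor}{{\rm Cor}}
\newcommand{\Li}{{\rm Li}}\newcommand{\gr}{{\rm gr}}
\newcommand{\ct}{{\rm ct}}\newcommand{\spe}{{\rm sp}}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title{Cyclotomic Lie coalgebras in depth four\\ and Eisenstein cohomology of $\GL_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Goncharov expressed the cohomology of the diagonal cyclotomic Lie coalgebra of prime level $p$, in weights $m\le4$, through the cohomology of $\Gamma_1(m;p)$. One group, $H^1$ in weight four, was left undetermined. We show that it is given by the cusp forms of weight four, and that the double shuffle relations are complete in this weight.

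More generally, for every level $N$ and every weight $w\ge4$, $w\neq6$, we identify the depth four generators of the cyclotomic Lie algebra with its depth two relations. The exception is necessary. In weight six and prime level, the defect is the number of newforms whose central $L$-value vanishes.
\end{abstract}

\section{Introduction}

\subsection{Cyclotomic Lie coalgebras of prime level}

Let $\cG(\mu_N)$ be the Lie coalgebra spanned by motivic multiple polylogarithms at $N$-th roots of unity, modulo products. It is dual to the image of the motivic Galois Lie algebra acting on $\pi_1^{\mathcal M}(\mathbb G_m-\mu_N,v_0)$. It is graded by the weight $w$ and has a depth filtration $F_m$. The associated graded $\cC=\bigoplus\cC_{w,m}(\mu_N)$ is the \emph{cyclotomic Lie coalgebra}.

We write $H^i_{(w,m)}$ for the bigraded parts of the cohomology, and $H^i_{(m)}=H^i_{(m,m)}$. Adding a primitive element $\gamma$ of bidegree $(1,1)$ gives the extended coalgebra $\widehat\cC$, which has the same $H^1$ in depths $m>1$.

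Let $\eps$ be the determinant character, and let $\Gamma_1(m;p)\subset\GL_m(\Z)$ be the stabilizer of $(0,\dots,0,1)$ modulo a prime $p$. Goncharov \cite[Theorem 1.3]{G19}, continuing \cite{G98,G01}, proved that
\[
H^i_{(m)}(\widehat\cC(\mu_p))=H^{i+m(m-3)/2}(\Gamma_1(m;p),\eps^{m-1}),\qquad 2\le m\le4,\quad 1\le i\le m,
\]
except for $(m,i)=(4,1)$. There he obtained only an unspecified quotient of $H^3(\Gamma_1(4;p),\eps)$. We determine this group, and also the first group in the next weight.

\begin{theorem}\label{A}
Let $p$ be a prime, and fix a primitive $p$-th root of unity.

i) There is a canonical isomorphism
\[
H^1_{(4)}(\cC(\mu_p))\xrightarrow{\ \sim\ }H^1_{\rm cusp}(\Gamma_1(2;p),S^2V_2\otimes\eps),
\]
where $V_2$ is the standard representation.

ii) The double shuffle relations are all the relations in $\cC_{4,4}(\mu_p)$. For odd $p$, the kernel of $H^3(\Gamma_1(4;p),\eps)\to H^1_{(4)}(\cC(\mu_p))$ has dimension $p$. It is spanned by the cycles attached to $\GL_3\times\GL_1$.

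iii) For $p\ge5$ one has $\dim\cC_{4,4}(\mu_p)=(p-1)(7p^3-17p^2-127p+473)/1152$.

iv) One has $H^1_{(5)}(\cC(\mu_p))=0$.
\end{theorem}

Part i) settles \cite[Conjecture 1.4]{G19}: it holds once the full cohomology group in its statement is replaced by the smaller cuspidal one. Part ii) is the case $m=4$ of the completeness conjecture at prime level in \cite[\S1.5]{G02}.

\subsection{Arbitrary levels and weights}

Complex conjugation acts on $\cC_{w,m}$ by $(-1)^{w-m}$. Let $+$ denote its $(-1)^w$-eigenspace in weight $w$. There is an exact sequence of cochain complexes
\begin{equation}\label{ses}
0\to(\wedge^*\cC)_{w,2}\to F_4(\wedge^*\cG)_w^+\to(\wedge^*\cC)_{w,4}\to0 .
\end{equation}
Primitive elements of $\cG$ have depth one, so the middle complex has no $H^1$. Hence the connecting map
\[
\beta:H^1_{(w,4)}(\cC(\mu_N))\longrightarrow H^2_{(w,2)}(\cC(\mu_N))
\]
is injective. Over $\C$, its target is spanned by classes attached to cusp forms of weight $w$ and level dividing $N$ (Lemma \ref{two}). We write $L(f,s)=\sum a_nn^{-s}$.

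\begin{theorem}\label{B}
Let $N\ge1$ and $w\ge4$.

i) If $w\ne6$, then $\beta$ is an isomorphism.

ii) If $w=6$, the image of $\beta$ contains the classes of all forms $f(d\tau)$, where $f$ is a newform with $L(f,3)\neq0$.

iii) If $w=6$ and $N=p$ is a prime, then $\dim{\rm Coker}\,\beta$ is the number of newforms $f\in S_6(\Gamma_1(p))$ with $L(f,3)=0$.
\end{theorem}

\paragraph{1.} Part i) has the following meaning. Take an element of weight $w$ in the motivic Lie coalgebra of $\Z[\mu_N,1/N]$ whose cobracket is a sum of wedge products of primitive elements. Then it is a combination of multiple polylogarithms of depth at most four and of the same level $N$. By iii) this fails in weight six for all large primes, since about half of the newforms on $\Gamma_0(p)$ have root number $-1$.

\paragraph{2.} For $N=1$, the link between cusp forms and depth four goes back to Broadhurst and Kreimer, and the transpose of $\beta$ was studied by Brown \cite{B1,B2}. If $N>1$ is a power of $2$ or $3$, both groups vanish by Deligne \cite{D} and Hirose \cite{Hi}.

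\paragraph{3.} The $\GL_3\times\GL_1$ cycles show that the case $(m,i)=(4,1)$ of \cite[Theorem 1.7]{G19} must be read as a surjection. They account for the extra summand $\Q$ in Horozov's computation \cite{H2}, which was questioned in \cite[\S5]{G19}. We do not use that isomorphism. We do use the exactness of the modular complexes of rank at most four, proved in \cite{G19}.

\paragraph{4.} We do not determine the cokernel in weight six for composite $N$, or the remaining cohomology in depths $m\ge5$.

\paragraph{The key ideas.} We lift (\ref{ses}) to a $\GL_4(\Z)$-equivariant extension built from polylogarithms on a four-dimensional torus. Its class is computed by the addition formula for the cotangent. As a result, $\beta$ becomes a constant term along the parabolic subgroup of type $(2,2)$, up to a correction involving $\zeta(3)$. We then construct Eisenstein classes on which the correction vanishes and whose constant term is $L(\bar f,3)f$.

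The truncated symbols of polylogarithms on tori come from Charlton, Radchenko and Rudenko \cite{CRR}. Specializing an equivariant complex on a torus at torsion points is also the method of Sharifi and Venkatesh \cite{SV}. The Eisenstein series is continued by the method of Godement and Jacquet \cite{GJ}.

\section{Modular complexes and constant terms}

Coefficients are rational until modular forms appear. Sublattices are always direct summands.

\subsection{Background}

\paragraph{1. Correlators.} The motivic correlators $\Cor(a_0,\dots,a_n)\in\cG$, $a_i\in\mu_N\cup\{0\}$, are cyclically invariant and satisfy the shuffle relations. They are unchanged by rescaling by $\mu_N$, and vanish if at most one $a_i$ is non-zero. One has $\Cor(a,b)=\log(a-b)$, with $\log0=0$, and
\begin{gather}
\delta\Cor(a_0,\dots,a_n)=\sum_{j\in\Z/(n+1)}\sum_{i=1}^{n-1}\Cor(a_j,\dots,a_{j+i})\wedge\Cor(a_j,a_{j+i+1},\dots,a_{j+n}),\label{cop}\\
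{\rm I}(a_0;a_1,\dots,a_n;a_{n+1})=\Cor(a_1,\dots,a_{n+1})-\Cor(a_0,\dots,a_n).\label{ICor}
\end{gather}
See \cite[\S2.4]{G19} and \cite{CMRR}.

We define multiple polylogarithms through these iterated integrals. Modulo products, the regularized double shuffle theorem \cite[\S\S1.2--1.3]{G02} says that they satisfy the quasi-shuffle relations, with one exception. The relations with leading terms $\Li_{1,\dots,1}(1,\dots,1)$ of weight $m$ hold up to a rational multiple of $\zeta(m)$. Recall that $\zeta(2)=\zeta(4)=0$ in $\cG$.

The space $\cC_{k,1}=K_{2k-1}(\Z[\mu_N,1/N])_\Q$ is the space of primitive elements of weight $k$. It is presented by the inversion and distribution relations, together with $\Li_1(1)=0$ \cite[\S1.5]{G02}.

\paragraph{2. Modular complexes.} Let $L$ be a lattice of rank $m$. Let $W_0(L)$ have as a basis the cyclic words $\langle u_0:\dots:u_m\rangle$, taken modulo translation, such that the $u_i-u_0$, $i>0$, form a basis of $L$. Put $v_i=u_{i+1}-u_i$. Formula (\ref{cop}) defines a cobracket $\delta_0$ on these words.

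The space $M^1(L)$ is the quotient of $W_0(L)$ by the shuffle relations in the $u_i$ and those in the $v_i$. The space $M^k(L)$ is the sum of $M^1(L_1)\wedge\dots\wedge M^1(L_k)$ over unordered decompositions $L=\bigoplus L_i$. The differential is induced by $\delta_0$, and $-1\in\GL(L)$ acts trivially. By the comparison with the Voronoi complex \cite[\S4 and Appendix]{G19}, the sequence
\begin{equation}\label{res}
0\to M^1(L)\to\dots\to M^m(L)\to\St(L)\to0\qquad(m\le4)
\end{equation}
is exact. Here $\St(L)$ is the Steinberg module of $L_\Q$.

Put $X_L=\Q[{\rm Hom}(L,\mu_N)]$. The spaces
\[
\cD_{w,m}=(M^1(L)\otimes S^{w-m}L\otimes X_L)_{\GL(L)}
\]
form the dihedral Lie coalgebra, defined by the double shuffle relations with no distribution relations imposed. Its cochain complex is obtained by replacing $M^1$ with $M^*$. It surjects onto $\widehat\cC$ \cite[\S\S2.6--2.7]{G19}. The space $\cD_{k,1}$ is spanned by elements $\{a\}_k=(-1)^{k-1}\{a^{-1}\}_k$ mapping to $\Li_k(a)$, except that $\{1\}_1\mapsto\gamma$.

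The modules $M^m(L)$ and $M^{m-1}(L)$ are induced from finite subgroups, so they are projective. Thus (\ref{res}) gives maps
\begin{equation}\label{edge}
H_{m-i}(\GL(L),\St(L)\otimes S^{w-m}L\otimes X_L)\to H^i_{(w,m)}(\cD),
\end{equation}
which are bijective for $i\ge m-2$ and surjective for $i=m-3$.

\paragraph{3. Duality.} The group $\GL_m(\Z)$ is a rational duality group of dimension $m(m-1)/2$, with dualizing module $\St\otimes\eps^{m-1}$ \cite{BS,PS}. For a duality group $\Gamma$ of dimension $d$ with dualizing module $I$, the fundamental class in $H_d(\Gamma,I)$ gives isomorphisms
\[
H^j(\Gamma,V')=H_{d-j}(\Gamma,I\otimes V'),\qquad{\rm Ext}^k_\Gamma(I,V)=H_{d-k}(\Gamma,V).
\]
Indeed, the dual of a finite projective resolution of $\Q$ resolves $I$. By associativity, an Ext class acts on $H^j(\Gamma,V')$, up to sign, by cap product with the corresponding homology class. If $V$ is induced from a subgroup, Shapiro's lemma computes this product after restriction to that subgroup.

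\paragraph{4. Notation.} Put $\Lambda=\Z^4$, $G=\GL(\Lambda)$, $\St=\St(\Lambda)$, $S=S^{w-4}\Lambda$ and $X=X_\Lambda$. Let $P_L\subset G$ be the stabilizer of a sublattice $L$, and $U_L={\rm Hom}(\Lambda/L,L)$ its unipotent radical. From (\ref{edge}) we get
\[
\nu:\ \mathbb H:=H^3(G,S\otimes X\otimes\eps)=H_3(G,\St\otimes S\otimes X)\twoheadrightarrow H^1_{(w,4)}(\cD)\to H^1_{(w,4)}(\cC).
\]
Let $\mathbb H_0\subset\mathbb H$ consist of the classes which vanish on every unipotent subgroup of $G$.

\subsection{The cycles attached to $\GL_3\times\GL_1$}

Write $\Lambda=L\oplus\ell$, with ranks $3$ and $1$, and put $H=\GL(L)\times\GL(\ell)$. Duality for $H$ and the product $\St(L)\otimes\St(\ell)\to\St$ give a map
\[
\eta:(S^{w-4}\ell\otimes X)^H=H_3(H,\St(L)\otimes\St(\ell)\otimes S^{w-4}\ell\otimes X)\to\mathbb H .
\]

\begin{lemma}\label{cyc}
The class $\eta(\xi)$ maps to zero in $H^1_{(w,4)}(\cD)$. For $U=U_L$ or $U_\ell$, its restriction to $H^3(U,S\otimes X)=(S\otimes X)_U$ is the image of $\pm\xi$.
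\end{lemma}

\begin{proof}
The class comes from the subcomplex $M^*(L)\wedge M^*(\ell)$, which is zero in degree one. This proves the first claim.

The product of Steinberg modules is induced by the join of symmetric spaces. So $\eta(\xi)$ is Poincar\'e dual to the $G$-orbit of the cycle $D_{L,\ell}\otimes\xi$, where $D_{L,\ell}$ is the locus of positive forms on $\Lambda_\R$ for which $L\perp\ell$.

Choose a form for which $L$ is orthogonally indecomposable and much shorter than $\Lambda/L$. For a form in its $U_L(\R)$-orbit, orthogonal projections of short vectors are short, so any orthogonal splitting of $\Lambda$ induces one of $L$. Thus the orbit meets only the cycles $D_{L,\ell'}$. It meets each of them once, transversally, and $U_L$ permutes them simply transitively. This proves the claim for $U_L$. For $U_\ell$, take $\ell$ short and $\Lambda/\ell$ indecomposable.
\end{proof}

\begin{lemma}\label{unip}
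If $L$ has rank three, $H_3(P_L,\eps)$ is spanned by classes from unipotent subgroups.
\end{lemma}

\begin{proof}
Use the spectral sequence for $U_L\subset P_L$. The factor $\GL_1(\Z)$ kills $H_j(U_L)\otimes\eps$ for even $j$. The remaining terms are $H_0(\GL(L),\Q)$ and $H_2(\GL(L),L\otimes\det)$.

The latter is dual to $H_1(\GL(L),\St(L)\otimes L^*\otimes\det)$, a subquotient of $(M^2(L)\otimes L^*\otimes\det)_{\GL(L)}$. The module $M^2(L)$ is induced from the character $\det\otimes1$ of $\Sigma\times\{\pm1\}$, where $\Sigma\subset\GL_2(\Z)$ is the stabilizer of a modular triangle. So these coinvariants have dimension one, and $\dim H_3(P_L,\eps)\le2$.

Take a line $\ell\subset L$. The fundamental classes of $U_L$ and $U_\ell$ are non-zero, even in $H_3(G,\eps)$, by Lemma \ref{cyc} with $N=1$, $w=4$. The endomorphism of $P_L$ which fixes a Levi subgroup and doubles $U_L$ multiplies them by $8$ and $2$. Hence they are independent.
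\end{proof}

\subsection{Depth two}

Let $L\subset\Lambda$ be spanned by the first two basis vectors $e_1,e_2$. Set
\[
\cH_w=H^2_{(w,2)}(\cD)=H^1(\GL(L),S^{w-2}L\otimes X_L\otimes\eps),\qquad q:\cH_w\twoheadrightarrow H^2_{(w,2)}(\cC).
\]
This is a space of modular symbols. Its cuspidal part $\cH_w^{\rm cusp}$ is the kernel of the boundary map induced by $\St(L)\to\Q[\mathbb P^1(\Q)]$. For $N=p$ prime, let $n$ be the number of elements of $\mu_p$ up to inversion, and put $r_k=\sum_a\{a\}_k-p^{1-k}\{1\}_k$.

\begin{lemma}\label{two}
a) For $w\ge4$ the restriction of $q$ to $\cH_w^{\rm cusp}$ is surjective.

b) Let $N=p$. This restriction is injective for $w=4$, and its kernel for $w=6$ is the image of $r_3\wedge\cD_{3,1}$. The map $r_3\wedge:\cD_{1,1}\to\cH_4$ is injective.
\end{lemma}

\begin{proof}
A functional vanishing on $\cH_w^{\rm cusp}$ comes from a functional on $S^{w-2}L\otimes X_L$ invariant under the stabilizer of a cusp. Therefore it vanishes on $\{a\}_k\wedge\{b\}_{w-k}$ for $1<k<w-1$, and its values $\varphi(a,b)$ on $\{a\}_1\wedge\{b\}_{w-1}$ satisfy
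\[
\varphi(a,ab)=\varphi(a^{-1},b)=\varphi(a,b)=(-1)^w\varphi(a,b^{-1}).
\]
Every such $\varphi$ occurs.

Suppose that the functional factors through $q$. Then $\varphi(1,b)=0$. If $a\ne1$, choose a prime $l$ dividing its order. Then $\varphi(a,\cdot)$ is $\mu_l$-invariant, and the distribution relation gives $\varphi(a,b^l)=l^{w-1}\varphi(a,b)$ for all $b$. Since $\mu_N$ is finite, $\varphi=0$. This proves a).

Let $N=p$ and let $w$ be even. The functions $\varphi$ form a space of dimension $2n-1$. The argument above used only the relations $\{1\}_1\wedge\cD_{w-1,1}+\cD_{1,1}\wedge r_{w-1}$, which span a space of dimension $2n-1$ in $\wedge^2\cD$. So this space maps isomorphically onto a complement of $\cH_w^{\rm cusp}$. For $w=4$ there are no other relations. For $w=6$ the others are $r_3\wedge\cD_{3,1}$, and they are cuspidal.
\end{proof}

Identify $X\otimes\C$ with the functions on $\Lambda/N\Lambda$ by viewing each basis element as a character. Then $X\to X_L$ becomes restriction of functions. Decomposing by the order $N'$ of a vector, we write $\mathbb H\otimes\C$ and $\cH_w\otimes\C$ as sums, over $N'|N$, of cohomology groups of the stabilizers of $e_1$ modulo $N'$.

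Regard $f\in S_w(\Gamma_1(N'))$ as a function of $z\in\C^2$, homogeneous of degree $-w$, with $f((\tau,1))=f(\tau)$. Let $[f]$ be the $\eps$-component of the class of $\omega_f=f(z)z^{w-2}\det(z,dz)$. By Eichler--Shimura, $f\mapsto[f]$ identifies $\bigoplus_{N'|N}S_w(\Gamma_1(N'))$ with $\cH_w^{\rm cusp}\otimes\C$.

\subsection{The comparison theorem}

Put $B=\Lambda/L$ and $J=\GL(L)\ltimes U_L$. The relative polynomial de Rham complex
\begin{equation}\label{kappa}
0\to S^{w-2}L\to S^{w-2}\Lambda\to S^{w-3}\Lambda\otimes B\to S\otimes\wedge^2B\to0
\end{equation}
is an exact sequence of $P_L$-modules. Orient $B$, and let $\kappa\in{\rm Ext}^2_J(S,S^{w-2}L)$ be its class. Using $X\to X_L$ and integration along $U_L\cong\Z^4$, define
\[
\ct:\mathbb H\to\cH_w,\qquad\ct(y)=\int_{U_L}\kappa\cup y|_J .
\]

\begin{theorem}\label{C}
There is $c\in\Q^*$ such that $\beta(\nu(y))=c\cdot q(\ct(y))$ for all $y\in\mathbb H_0$.
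\end{theorem}

\section{The main construction}

In this section we prove Theorem \ref{C}.

\subsection{Correlators on a torus}

Let $T={\rm Hom}(\Lambda,\mathbb G_m)$, with characters $x^u$. Put $W=\bigoplus_{0\ne L\subset\Lambda}W_0(L)\otimes S^*L$. We call $L$ the \emph{support} of a summand, and its rank the \emph{depth}. Consider the assignment
\begin{equation}\label{word}
\langle u_0:\dots:u_m\rangle\otimes\prod_{i=0}^m\frac{v_i^{n_i}}{n_i!}\longmapsto\Cor(x^{u_0},0^{n_0},\dots,x^{u_m},0^{n_m}),
\end{equation}
where $0^n$ is a string of $n$ zeros. It respects the relation $\sum v_i=0$, which corresponds to shuffling with one zero. We read (\ref{word}) in two ways.

\begin{itemize}
\item At a torsion point $x$, it defines a map $\spe_x:W\to\cG(\mu_\infty)$.
\item At the generic point, we take symbols modulo products. They lie in the cofree Lie coalgebra on $(\Q(T)^*/\Q^*)\otimes\Q$. Together with the elements $\log x^u$ they span a Lie subcoalgebra $\cP$. Let $\overline\cP$ be its quotient by the $\log x^u$. We get a surjection $W\to\overline\cP$.
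\end{itemize}

Call a wedge product of elements of $W$ \emph{admissible} if the sum of the supports is direct and is a summand of $\Lambda$. In both readings, (\ref{cop}) expresses the cobracket by the same admissible products. Terms with $a_j=0$ have smaller total depth. The other terms give $\delta_0\otimes{\rm id}$. Indeed, the generating series of the left side of (\ref{word}) is $\langle u\rangle\otimes\exp(\sum t_iv_i)$, and a cut from $u_j$ to the $i$-th arc splits $t_iv_i$ as $t_i(u_j-u_i)+t_i(u_{i+1}-u_j)$.

Let $r\in W_0(L)$ be one of the defining relations of $M^1(L)$, and let $g\in S^*L$. The double shuffle relations provide an element
\[
R(r,g)=r\otimes g+\text{terms of lower depth supported in }L,
\]
linear in $g$, which vanishes in $\overline\cP$. To see this, note that by (\ref{ICor}) the generating series of $\Li_{n_1,\dots,n_m}(x^{v_1},\dots,x^{v_m})$ has leading term $(-1)^m\langle u\rangle\otimes\exp(\sum_{i\ge1}t_iv_i)$. The quasi-shuffles permute the pairs $(v_i,t_i)$. The shuffles permute the pairs $(u_i,s_i)$, where $t_i=s_1+\dots+s_i$ \cite[\S2.8]{G19}. Both preserve the exponential.

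At torsion points, the regularized double shuffle theorem gives
\begin{equation}\label{anom}
\spe_xR(r,g)=c(r)\,g(0)\,\mathbf 1_L(x)\,\zeta(3).
\end{equation}
Here $\mathbf 1_L$ is the indicator function of the condition $x|_L=1$, and $c(r)\in\Q$ is zero unless $L$ has rank three.

Let $K\subset\wedge^*\overline\cP$ be the subcomplex spanned by admissible products of weight $w$, filtered by total depth.

\begin{lemma}\label{gr}
One has $\gr_mK=\bigoplus_{{\rm rk}L=m}M^*(L)\otimes S^{w-m}L$. The relations between admissible products are spanned by admissible products with a factor $R(r,g)$.
\end{lemma}

\begin{proof}
The relations $R$ give a surjection $\bigoplus M^1(L)\otimes S^*L\to\gr\,\overline\cP$ compatible with cobrackets. It is injective in depth one, since the symbols of $\Li_k(x^v)$ for distinct pairs $(k,\pm v)$ are independent modulo logarithms. It is injective in higher depths by induction, since $M^1\to M^2$ is injective by (\ref{res}). Taking exterior powers gives the first claim. The second follows by induction on the depth.
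\end{proof}

\subsection{The correction by $\zeta(3)$}

By (\ref{anom}), $\spe_x$ is defined on $K^1$, since $w\ne3$. It is defined on $K^3$ and $K^4$, whose factors have depth at most two. On $K^2$ it is defined only modulo the span $Z$ of the functions
\[
x\longmapsto\mathbf 1_L(x)\,\zeta(3)\wedge\Li_{w-3}(x^v),\qquad\Lambda=L\oplus\Z v.
\]
Such a function depends only on $L$ and on $v$ modulo $L$. Evaluation at points of large prime order shows that distinct $L$ give independent functions. So $Z=\bigoplus_{{\rm rk}L=3}S^{w-4}(\Lambda/L)$.

Take the direct sum of $Z$ and the span of the admissible products of weight $w$ in $\wedge^2W$. Let $\widetilde K^2$ be its quotient in which each $R\wedge b$ is identified with the function $\spe(R\wedge b)\in Z$. It is an extension of $K^2$ by $Z$. An element of $\widetilde K^2$ is determined by its image in $K^2$ and its specializations. Hence (\ref{cop}) gives a well defined map $K^1\to\widetilde K^2$. Replacing $K^2$ by $\widetilde K^2$, we get a complex $\widetilde K$ of $G$-modules and a $G$-invariant chain map
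\[
\spe:\widetilde K\otimes X\to F_4(\wedge^*\cG(\mu_N))_w .
\]

The element $-1\in G$ acts on $\gr_mK$ by $(-1)^{w-m}$, and on $Z$ by $(-1)^w$. Each $\spe_x$ carries it to complex conjugation. Taking $(-1)^w$-eigenspaces gives an exact sequence
\begin{equation}\label{univ}
0\to\gr_2K\oplus Z[-2]\to\widetilde K^+\to\gr_4K\to0,
\end{equation}
whose tensor product with $X$ maps to (\ref{ses}). By (\ref{res}), each outer complex has a single cohomology group. So (\ref{univ}) defines a class
\[
(e_Y,e_Z)\in{\rm Ext}^3_G(\St\otimes S,\,Y\oplus Z),\qquad Y=\bigoplus_{{\rm rk}L=2}\St(L)\otimes S^{w-2}L.
\]
Naturality of connecting maps gives
\begin{equation}\label{sum}
\beta\nu(y)=\spe(e_Y(y))+\spe(e_Z(y)),\qquad y\in\mathbb H.
\end{equation}

\begin{lemma}\label{eZ}
One has $e_Z(y)=0$ for $y\in\mathbb H_0$.
\end{lemma}

\begin{proof}
Indicate the weight by a subscript. The class $e_Z$ is that of the extension $\widetilde K_w/F_3$ of $M^*(\Lambda)\otimes S$ by $Z_w[-2]$, where $F_3$ is spanned by the products of words of total depth at most three. In this quotient the differential is $\delta_0\otimes{\rm id}$, and only the leading terms of the relations $R$ remain.

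The factor $g(0)$ in (\ref{anom}) now shows that this extension is the push-out of $(\widetilde K_4/F_3)\otimes S$ along the map $Z_4\otimes S\to Z_w$ given by the projections $S\to S^{w-4}(\Lambda/L)$. Since $Z_4={\rm Ind}_{P_L}^G\Q$, the weight four class lies in ${\rm Ext}^3_G(\St,Z_4)=H_3(P_L,\eps)$. By Lemma \ref{unip}, its cap product with $y$ vanishes.
\end{proof}

\subsection{Passing to differential forms}

Write $dv=d\log x^v$ and $\omega_v=d\log(x^{v/2}-x^{-v/2})=\frac12\coth(v/2)\,dv$. Then $\omega_{-v}=\omega_v$ and $dv\wedge\omega_v=0$. The addition formula for the cotangent reads
\begin{equation}\label{cot}
\omega_a\wedge\omega_b+\omega_b\wedge\omega_c+\omega_c\wedge\omega_a=-\tfrac14\,da\wedge db,\qquad a+b+c=0.
\end{equation}
Let $\cA$ be spanned by the products of invariant forms on $T$ with $\omega_{v_1}\wedge\dots\wedge\omega_{v_m}$, where $v_1,\dots,v_m$ is part of a basis of $\Lambda$. Filter it by $m$. Then
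\begin{equation}\label{OS}
\gr_m\cA=\bigoplus_{{\rm rk}L=m}\St(L)\otimes\wedge^*(\Lambda/L).
\end{equation}
Indeed, (\ref{res}) presents $\St(L)$ by the three-term relations, so (\ref{cot}) gives a surjection from right to left. The iterated residue along the subtori defined by a complete flag in $L$ kills $F_{m-1}$ and the other summands, and extracts the coefficient of that flag in $\St(L)$. This proves injectivity.

Let $\Omega$ be the weight $w$ part of $S^*\Lambda\otimes\cA$, with the differential $v\mapsto dv$. Its weight is the polynomial degree plus the form degree. By (\ref{OS}), $\gr_4\Omega=(\St\otimes S)[-4]$. The complex $\gr_2\Omega$ is the resolution of $Y[-2]$ obtained by tensoring (\ref{kappa}) with $\St(L)$ and summing over $L$.

\begin{lemma}\label{dR}
Up to sign, $e_Y$ is the class of $0\to\gr_2\Omega\to\Omega^+/F_0\to\gr_4\Omega\to0$.
\end{lemma}

\begin{proof}
Give $S^*\Lambda\otimes\wedge^*\cP$ the differential extending $\delta$ by $v\mapsto\log x^v$. Let $\widehat K$ be its weight $w$ subcomplex spanned by products of a polynomial, some logarithms $\log x^u$, and a possibly empty admissible product. There are filtered equivariant chain maps
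\[
K\longleftarrow\widehat K\longrightarrow\Omega .
\]
The first kills $\Lambda$ and the logarithms. The second applies $d\log$ to the weight one part of $\cP$ and kills the higher weights. It is a chain map by the integrability of weight two symbols.

The first map is a quasi-isomorphism on each $\gr_m$. To see this, filter by the weight of the factor $S^*\Lambda\otimes\wedge^*\Lambda$ and use the Poincar\'e lemma.

In depth one, $\Li_{k+1}(x^v)$ lifts to the cocycle $\sum_j\frac{(\pm v)^j}{j!}\Li_{k+1-j}(x^v)$, with a sign independent of $k$. Its image in $\gr_1\Omega$ is $-\frac{(\pm v)^k}{k!}\omega_v$. By multiplicativity, the two maps therefore induce plus or minus the identity on $Y$ and on $\St\otimes S$.
\end{proof}

\paragraph{End of the proof of Theorem \ref{C}.} Forms of degree four give an extension
\begin{equation}\label{top}
0\to\bigoplus_{{\rm rk}L=2}\St(L)\otimes\wedge^2(\Lambda/L)\to(\cA^4)^{\{\pm1\}}/F_0\to\St\to0 .
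\end{equation}
In degrees less than four, $\Omega^+/F_0$ coincides with $\gr_2\Omega$. So by Lemma \ref{dR}, $\pm e_Y$ is the Yoneda product of (\ref{top}), tensored with $S$, and the extension induced from $\St(L)\otimes(\ref{kappa})$.

The extension (\ref{top}) does not split. Suppose that $[v_1,\dots,v_4]\mapsto\omega_{v_1}\wedge\dots\wedge\omega_{v_4}+t(v_1,\dots,v_4)$ were a splitting. The reflection $v_1\mapsto-v_1$ fixes both the symbol and the form. It acts by $-1$ on the summand indexed by $\langle v_3,v_4\rangle$, so $t$ has no component there. Apply this to the three-term relation in the first two vectors. By (\ref{cot}), the form $dv_1\wedge dv_2\wedge\omega_{v_3}\wedge\omega_{v_4}$ would vanish in that summand, contrary to (\ref{OS}).

Thus (\ref{top}) corresponds to a non-zero element of $H_5(P_L,I)$, where $I=\St(L)\otimes\det_L$. Now $J$ is a duality group of dimension five with dualizing module $I$. So $H_5(J,I)=\Q$ and $H_4(J,I)=H^1(J,\Q)=0$. Since $P_L/J=\GL_2(\Z)$ has rational homological dimension one, our element is a non-zero multiple of the fundamental class of $J$.

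It follows that $e_Y(y)$ is a fixed non-zero multiple of the cap product of $\kappa\cup y|_J$ with this fundamental class. Its image in $H_0(\GL(L),\St(L)\otimes S^{w-2}L\otimes X_L)=\cH_w$ is therefore $c\cdot\ct(y)$, with $c\ne0$. Formula (\ref{sum}) and Lemma \ref{eZ} finish the proof. \qed

\section{Eisenstein classes for $\GL_4$}

\begin{theorem}\label{E}
Let $f$ be a newform of weight $w\ge4$ and level $N_0$, and let $dN_0\,|\,N'\,|\,N$. There is $y\in\mathbb H_0\otimes\C$ with $\ct(y)=L(\bar f,3)\,[f(d\tau)]$, in the summand of level $N'$.
\end{theorem}

\paragraph{1. The forms.} Let $\Gamma\subset\SL(\Lambda)$ be the stabilizer of $e_1$ modulo $N_0$. We compute its cohomology by invariant forms on the cone of positive quadratic forms $Q$ on $\Lambda_\R$.

Let $A:\R^2\to\Lambda_\R$ be injective. Let $\pi$ be its $Q$-orthogonal left inverse, and put $|A|=\det(A^*Q)^{1/2}$. Let $z=(\tau,1)$, ${\rm Im}\,\tau>0$, be isotropic for $A^*Q$. Choose constant vectors $b_1,b_2$ with $\det(A,b_1,b_2)=1$. Define a $3$-form with values in $S_\C$ by
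\[
\theta_A(f)=f(z)\,(Az)^{w-4}\det(z,dz)\wedge\det(z,d\pi(b_1))\wedge\det(z,d\pi(b_2)).
\]
It depends neither on the $b_i$ nor on the scaling of $z$. It is closed, since it contains $d\tau$ and its coefficients are holomorphic in $\tau$. Directly from the definition,
\begin{equation}\label{tr}
g_*\theta_A=\theta_{gA}\quad(g\in\SL_4(\R)),\qquad\theta_{Ah}(f)=\det(h)^{-4}\theta_A(f\circ h^{-1})\quad(h\in\GL_2^+(\R)).
\end{equation}
Let $\mathfrak A$ be the set of integral $4\times2$ matrices whose first column is $e_1$ modulo $N_0$. For large ${\rm Re}\,s$, define a $\Gamma$-invariant form
\[
E(s)=\sum_{A\in\mathfrak A/\Gamma_1(N_0),\ {\rm rk}A=2}\theta_A(f)\,|A|^{-s}.
\]

\paragraph{2. The series is entire.} Fix $Q$, and put $z_0=(i,1)$. Write $A=kh$, where $k$ is an isometric embedding and $\det h>0$. By (\ref{tr}), the value of $\theta_A|A|^{-s}$ at $Q$ is $\det(h)^{-4-s}f(h^{-1}z_0)\psi(k)$ for a smooth function $\psi$. If a rotation $r$ multiplies $z_0$ by $u$, then $\psi(kr)=u^w\psi(k)$.

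Choose a non-zero bump function $b\ge0$ on the positive symmetric matrices $\rho$, invariant under conjugation by rotations. Put $\Phi(k\rho)=\psi(k)b(\rho)$. This is a smooth function on $4\times2$ matrices, with compact support in the rank two locus. One has $\rho z_0=az_0+a'\bar z_0$ with $a>|a'|$. So the mean value property gives $\int u^wf'(r\rho z_0)\,dr=a^{-w}f'(z_0)$ for $f'=f\circ h^{-1}$. Consequently
\[
\int_{\GL_2^+(\R)}\Phi(Ag)f(gz_0)\det(g)^{4+s}dg=C(s)\,\theta_A|A|^{-s},
\]
where $C(s)$ is entire and $C(0)>0$. Shrinking the support of $b$ makes $C$ non-zero at any given point. Summing over $A$, we get
\[
C(s)E(s)=\int_{\Gamma_1(N_0)\backslash\GL_2^+(\R)}\sum_{A\in\mathfrak A}\Phi(Ag)\,f(gz_0)\det(g)^{4+s}dg .
\]

The sum vanishes for large $\det g$. For small $\det g$, apply Poisson summation to the lattice coset $\mathfrak A$. A dual matrix of rank at most one is fixed by a rational unipotent subgroup of $\SL_2$. By cuspidality, its orbit contributes zero to the integral over each level set of $\det g$. The terms of rank two add up to $O((\det g)^j)$ for every $j$, with at most polynomial growth at the cusps.

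Thus $E(s)$ is entire. The estimates are locally uniform in $Q$, with all derivatives. The same argument applies to $E'(s)=\sum d\log|A|\wedge\theta_A|A|^{-s}$. Since $dE(s)=-sE'(s)$, the form $E(0)$ is closed.

\paragraph{3. Unipotent averages.} Let $U$ be a rational unipotent subgroup. Suppose that the stabilizer in $U$ of the plane ${\rm Im}\,A$ acts non-trivially on this plane. Then the $(U\cap\Gamma)$-orbit of $A$ contributes zero to the average of $E(s)$ over $(U\cap\Gamma)\backslash U(\R)$. Indeed, after unfolding, the integral over the stabilizer is a constant term of $f$, by (\ref{tr}).

If $U$ is maximal, this applies to every $A$. By Nomizu's theorem, averaging preserves cohomology classes on a nilmanifold. So the class of $E(0)$ vanishes on all unipotent subgroups.

\paragraph{4. The constant term.} Now average over $U_L$, where $L=\langle e_1,e_2\rangle$. The terms with $\dim({\rm Im}\,A\cap L_\R)=1$ disappear by the previous step.

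If ${\rm Im}\,A\cap L_\R=0$, the orbit of $A$ contributes the integral of $\theta_{uA}|uA|^{-s}$ over $u\in U_L(\R)$. This depends only on $A$ modulo $L_\R$. So these terms give a form invariant under $\SL(L_\R)\ltimes U_L(\R)$.

Finally, let ${\rm Im}\,A=L_\R$. Let $A_0$ be the inclusion of $L$, and $\iota={\rm diag}(1,-1)$. Then $A=A_0h$ or $A_0\iota h$, where $h$ runs over the Hecke semigroup of $\Gamma_1(N_0)$. The sum of $f\circ h^{-1}$ over the cosets with $\det h=j$ is $jT_j^*f=j\bar a_jf$, where $T_j^*$ is the Petersson adjoint. By (\ref{tr}), these terms add up to
\[
L(\bar f,3+s)\,(\theta_{A_0}+\theta_{A_0\iota})\,|A_0|^{-s}.
\]
At $s=0$ this is closed. Hence so is the invariant form above.

\begin{lemma}\label{inv}
A closed form invariant under $\SL(L_\R)\ltimes U_L(\R)$ contributes zero to $\ct$.
\end{lemma}

\begin{proof}
The extension (\ref{kappa}) is algebraic, so by van Est's theorem $\kappa$ is represented by an invariant form. The fibre integral is then an $\SL_2(\R)$-invariant closed $1$-form. Its class comes from $H^1(\mathfrak{sl}_2,{\rm SO}_2;S^{w-2}L_\C)=0$.
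\end{proof}

It remains to compute $\ct(\theta_{A_0})$. This form contains $d\tau$, so only the restriction of $\kappa$ to the fibre $U_L(\R)/U_L$ matters. It takes values in $S^{w-4}L$. Since the de Rham differential in (\ref{kappa}) is $S^*L$-linear, $\kappa$ acts there by multiplication by the weight four class. Integrating $db_1\wedge db_2$ over parallelograms identifies that class with the $S^2L$-valued form $\pm d\pi(b_1)\wedge d\pi(b_2)$.

On the fibre write $\pi(b_i)=s_iz+t_iz'$, with $\det(z,z')=1$. Then
\[
\det(z,d\pi(b_1))\wedge\det(z,d\pi(b_2))\wedge d\pi(b_1)\wedge d\pi(b_2)=z^2\,dt_1\wedge dt_2\wedge ds_1\wedge ds_2,
\]
and the integral of this form is $\pm z^2$. So $\ct(\theta_{A_0})=\pm\omega_f$.

An element acting with determinant $-1$ on $B$ changes the sign of $\kappa$ and preserves the orientation of the fibre. Applied to ${\rm diag}(1,-1,1,-1)$, this gives
\[
\ct(E(0))=\pm L(\bar f,3)(\omega_f-\iota_*\omega_f)=\pm2L(\bar f,3)[f].
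\]
Applied to ${\rm diag}(1,1,1,-1)$, it shows that $E(0)$ and its $\eps$-component have the same $\ct$. This proves Theorem \ref{E} for $N'=N_0$.

In general, pull $E(0)$ back by ${\rm diag}(d,1,1,1)$. This matrix conjugates the group of level $N'$ into $\Gamma$ and normalizes $\SL(L_\R)\ltimes U_L(\R)$. It turns the leading terms into a non-zero multiple of those for $f(d\tau)$. \qed

\paragraph{Proof of Theorems \ref{B} i), ii) and \ref{A} i).} Note that $L(\bar f,3)=\overline{L(f,3)}$. By Theorems \ref{C} and \ref{E}, the image of $\beta$ contains $q[f(d\tau)]$ whenever $L(f,3)\ne0$.

The function $L(f,s)$ has no zeros for ${\rm Re}\,s\ge(w+1)/2$ \cite{JS}. So $L(f,3)\neq0$ for $w=4,5$. For $w\ge7$ the same follows from the functional equation, since $w-3\ge(w+1)/2$. Lemma \ref{two} a) now shows that $\beta$ is surjective for $w\ne6$.

For $N=p$ and $w=4$, compose $\beta$ with the inverse of $q|_{\cH_4^{\rm cusp}}$, which exists by Lemma \ref{two} b). There are no cusp forms of level one and weight four, so $\cH_4^{\rm cusp}=H^1_{\rm cusp}(\Gamma_1(2;p),S^2V_2\otimes\eps)$. \qed

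\section{Applications to prime levels}

In this section $N=p$. Recall that $n=(p+1)/2$ for odd $p$, and $n=2$ for $p=2$. Put $s_w=\dim S_w(\Gamma_1(p))$.

\subsection{Upper bounds for the cohomology}

\begin{lemma}\label{bound}
The dimension of $H^3(\SL_4(\Z),S\otimes X)$ is at most $s_4+2n$ for $w=4$, and at most $s_6+n+1$ for $w=6$. Moreover, $H^j(\Gamma_1(4;p),\eps)=0$ for $j\le2$, and $H^2(\GL(L),S^2L\otimes X_L)=0$ for $L$ of rank three.
\end{lemma}

\begin{proof}
We use Franke's spectral sequence \cite[Theorems 14, 18, 19]{F}, in the following form. Given a highest weight $\lambda$ of $\GL_m$, split the set $\lambda+(m-1,\dots,0)$ into a sequence of blocks with non-decreasing averages, each block symmetric about its average. Blocks with equal averages are taken in one order only. The \emph{length} $l$ is the number of pairs $a<b$ with $a$ in an earlier block than $b$. In the limit over levels, $H^j$ has an equivariant filtration whose associated graded is a subquotient of a sum of representations ${\rm Ind}(\Pi_{\rm fin})$. Here $\Pi$ runs over the discrete spectra of the corresponding Levi subgroups. The multiplicity is given by the relative Lie algebra cohomology of $\Pi_\infty$ in degree $j-l$, with coefficients in Kostant's module.

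The discrete spectrum is given by \cite{MW}. A block $\{a,b\}$ carries cusp forms of weight $|a-b|+1$ in degree $1$. Cusp forms on $\GL_3$ and $\GL_4$ occur in degrees $2,3$ and $4,5$ respectively. Characters require a block of consecutive integers, and contribute nothing in degrees $1$ and $3$. The only other case is the Speh representation of $\GL_4$, which for us comes from a cusp form of weight three.

At $p$, let $K=\GL_m(\Z_p)$, and let $K_1\subset K$ be the stabilizer of a non-zero vector modulo $p$. A maximal parabolic subgroup has two orbits on such vectors, so
\[
{\rm Ind}(\Pi_1\otimes\Pi_2)^{K_1}=\Pi_1^{K_1}\otimes\Pi_2^{K}\ \oplus\ \Pi_1^{K}\otimes\Pi_2^{K_1}.
\]
This excludes the Speh representations, since there are no forms of weight three and level one. Characters on blocks of size at least two must be unramified.

Consider the set $\{w-1,2,1,0\}$. Splittings into three or four blocks contribute only in degrees $\ge4$. In degrees $\le2$ only the constants occur. In degree three we are left with the following.
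\begin{itemize}
\item The splitting $(2,1\,|\,w-1,0)$, of length $2$, with a character and a cusp form of weight $w$. The multiplicity is one, and the contribution has dimension $s_w$ for $w=4,6$.
\item The splitting $(2,1,0\,|\,w-1)$, and for $w=4$ also $(0\,|\,3,2,1)$, of length $3$, with two characters. The Dirichlet character on $\GL_1$ is even, of conductor dividing $p$. Each splitting contributes $n$ dimensions at level $p$ and one at level one.
\end{itemize}
Since $X=\Q\oplus{\rm Ind}_{\Gamma_1(4;p)}^G\Q$, this gives the bounds $s_6+n+1$ and $s_4+2n+2$. However $H^3(\SL_4(\Z),\Q)$ has dimension one \cite{LS}, rather than two. So for $w=4$ an everywhere unramified constituent is lost in the subquotient. This lowers the bound by at least one at each of the two levels.

For $\GL_3$ the set is $\{4,1,0\}$, and degree two allows only $(1,0\,|\,4)$ and $(1\,|\,4,0)$. In the first case Kostant's module is $\det^{-1}$ on the $\GL_2$ block, while the character is unramified. So there are no ${\rm O}_2$-invariants. In the second case we have a form of weight five and an unramified character, so $-1\in\GL_3(\Z)$ acts by $-1$. Neither case contributes.
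\end{proof}

\subsection{Dihedral and cyclotomic Lie coalgebras}

Put $\overline\cD=\cD/\Q r_3$. In bidegree $(m+2,m)$, the kernel of $\wedge^*\cD\to\wedge^*\overline\cD$ is $r_3\wedge(\wedge^*\cD)_{m-1,m-1}$. So there is an exact sequence
\begin{equation}\label{les}
H^i_{(m+2,m)}(\cD)\to H^i_{(m+2,m)}(\overline\cD)\to H^i_{(m-1)}(\cD)\xrightarrow{r_3\wedge}H^{i+1}_{(m+2,m)}(\cD).
\end{equation}

\begin{lemma}\label{low}
The map $\overline\cD_{w,m}\to\widehat\cC_{w,m}$ is bijective for $m\le3$ and $w-m\le2$. The map $\nu$ is surjective for $w=4,6$.
\end{lemma}

\begin{proof}
In depth one this is the presentation of $\cC_{k,1}$. By (\ref{edge}), $H^1(\cD)$ in depth two is $H^0(\GL_2(\Z),S^{w-2}L\otimes X_L\otimes\eps)=0$. In depth three it is $H^1$ of $\GL_3(\Z)$ with finite-dimensional coefficients, which vanishes \cite[\S16]{BMS}.

By (\ref{les}) and the last claim of Lemma \ref{two}, $H^1(\overline\cD)$ also vanishes in depths two and three for $w-m\le2$. A kernel element of smallest depth would be a cocycle. This proves the first claim. Hence any lift to $\overline\cD$ of a cocycle in $\cC_{4,4}$ or $\cC_{6,4}$ is a cocycle. Now use (\ref{les}) with $m=4$, and (\ref{edge}).
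\end{proof}

\paragraph{Proof of Theorem \ref{A} ii).} Write $\Lambda=L\oplus\ell$ with ranks $3$ and $1$. The source of $\eta$ has a basis indexed by the $2n$ orbits of $\GL(L)\times\GL(\ell)$ on ${\rm Hom}(\Lambda,\mu_p)$. An orbit records $x|_\ell$ up to inversion, and whether $x|_L=1$.

View each orbit as an edge joining the $P_L$-orbit and the $P_\ell$-orbit which contain it. The edges with $x|_L\ne1$ form a star, and each other edge ends in a leaf. So the graph is a forest, and $\eta$ is injective by Lemma \ref{cyc}.

Consider the surjections
\[
\mathbb H/{\rm Im}\,\eta\to H^1_{(4)}(\cD)\to H^1_{(4)}(\cC).
\]
The first space has dimension at most $s_4$ by Lemma \ref{bound}. The last has dimension $s_4$ by part i). So both maps are bijective. By Lemma \ref{low}, the kernel of $\cD_{4,4}\to\cC_{4,4}$ consists of cocycles, so it is zero. Discarding the orbit $x=1$ leaves $2n-1$ cycles for $\Gamma_1(4;p)$. \qed

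\paragraph{Proof of Theorem \ref{A} iii).} Horozov's formula \cite[Theorem 2.10]{H1} gives the Euler characteristic $\chi(\GL_m(\Z),V)$ as a sum of weighted traces on $V$. The sum runs over block diagonal matrices whose blocks have no common eigenvalues. The blocks are $\pm1$, $\pm I_2$, and rotations $T_3,T_4,T_6$ of the indicated orders, with weights $\frac12,-\frac1{24},\frac16,\frac14,\frac16$ respectively. The weight of a matrix is the product of these numbers and of the absolute resultants of pairs of blocks.

For $\Gamma_1(m;p)$ with $p\ge5$, only matrices with eigenvalue $1$ contribute. For $m=4$, those containing $I_2$ have total weight $\frac1{36}-\frac1{16}-\frac1{24}-\frac1{144}=-\frac1{12}$. The matrices $(1,-1,T_k)$ have total weight $1$. Treating $m=2,3$ in the same way, we find that $\chi(\Gamma_1(m;p),\eps^{m-1})$ for $m=2,3,4$ equals
\[
-\tfrac{p^2-1}{24}-\tfrac{p-1}2,\qquad-\tfrac{p^2-1}{12}+\tfrac{p-1}2,\qquad-\tfrac{p^2-1}{12}-(p-1).
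\]
To pass to $\widehat\cC$ we shift degrees, omit $H^0$ for $m=3$, and omit the $p$ cycles for $m=4$. By Lemma \ref{bound}, nothing else is omitted. Thus, modulo $t^5$,
\[
\prod_m(1-t^m)^{\dim\widehat\cC_{m,m}}=1-\tfrac{p+1}2t+\tfrac{(p-1)(p+13)}{24}t^2-\tfrac{p^2-6p+17}{12}t^3-\tfrac{p^2-13}{12}t^4 .
\]
Comparing coefficients gives the formula. \qed

\paragraph{Proof of Theorem \ref{A} iv).} The parity argument which defined $\beta$ also embeds $H^1_{(5)}(\cC)$ into $H^2_{(5,3)}(\cC)$. By Lemma \ref{low}, the latter is a direct summand of $H^2_{(5,3)}(\overline\cD)$. By (\ref{edge}) and Lemma \ref{bound}, $H^2_{(5,3)}(\cD)=0$. So by (\ref{les}) it suffices to show that $r_3\wedge$ is injective on $H^2_{(2)}(\cD)$.

Let $\lambda$ be the functional on $\cD_{3,1}$ with $\lambda\{a\}_3=1$ for all $a$. Contraction with $\lambda$ kills $\delta\cD_{4,2}$: in the proof of Lemma \ref{two}, take $\varphi(a,b)$ independent of $b$. Hence it sends $3$-coboundaries of bidegree $(5,3)$ to coboundaries. Its composition with $r_3\wedge$ is multiplication by $p-p^{-2}\neq0$. \qed

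\subsection{Weight six and central $L$-values}

We prove Theorem \ref{B} iii). Let $\cH'\subset\cH_6^{\rm cusp}\otimes\C$ be spanned by the classes of newforms with $L(f,3)\ne0$.

\paragraph{1. The image of $\beta$ is $q(\cH')$.} Let $L(f,3)=0$, and let $\Pi$ be the unitary cuspidal representation of $f$. The splitting $(2,1\,|\,5,0)$ gives a non-zero class of degree three and level $p$ on the boundary faces of type $(2,2)$. It is represented by a form invariant under $\SL(L_\R)\ltimes U_L(\R)$. The corresponding Eisenstein series is induced from $|\det|^s\otimes\Pi$, and is to be evaluated at $s=1$.

The intertwining operators in its constant terms move $\Pi$ past the characters $|\cdot|^t$, with $t=s\pm\frac12$. The unramified places contribute $L^{(p)}(\Pi^\vee,t)/L^{(p)}(\Pi^\vee,t+1)$, where the factors at $p$ and $\infty$ are omitted. The integrals at $p$ and $\infty$ converge for ${\rm Re}\,t>0$, since $\Pi$ is tempered. So the series is holomorphic at $s=1$ and gives a closed form; compare \cite{Sch}.

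The operator which exchanges the two blocks contains the factor
\[
L^{(p)}(\Pi^\vee,\tfrac12)/L^{(p)}(\Pi^\vee,\tfrac52)=0.
\]
Hence the constant term of type $(2,2)$ is just the initial form. The Borel constant term vanishes by cuspidality. We obtain linearly independent classes $y'_f$ which vanish on unipotent subgroups. By Lemma \ref{inv}, $\ct(y'_f)=0$.

Add the classes $y_f$ of Theorem \ref{E} for the newforms with $L(f,3)\ne0$. This gives $s_6$ independent classes vanishing on unipotent subgroups. By Lemma \ref{cyc}, the restriction of ${\rm Im}\,\eta$ to the radical of type $(3,1)$ has dimension $n+1$, the number of orbits of that parabolic subgroup on ${\rm Hom}(\Lambda,\mu_p)$. By Lemma \ref{bound}, all these classes together span $H^3(\SL_4(\Z),S\otimes X)\otimes\C$. So their $\eps$-components span $\mathbb H\otimes\C$. The map $\nu$ is surjective and kills ${\rm Im}\,\eta$. Theorem \ref{C} now gives the claim.

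\paragraph{2. The space $\cH'$ contains $r_3\wedge\cD_{3,1}$.} Under the integration pairing, $\cH'$ is the annihilator of the newforms $g$ with $L(g,3)=0$. Fix such a $g$. For non-zero $u\in(\Z/p)^2$ put $g_u=g|h$, where $h\in\SL_2(\Z)$ sends $u$ to $e_1$.

The element $r_3$ corresponds to the function $p\,\mathbf 1_{a=0}-p^{-2}$ on $\Z/p$. So the pairing of $g$ with an element of $r_3\wedge\cD_{3,1}$ is a linear combination of the integrals of
\[
g_{(0,b)}\,\tau^2d\tau,\qquad\sum_ag_{(a,b)}\,\tau^2d\tau\quad(b\ne0),\qquad g_{(a,0)}\,\tau^2d\tau\quad(a\neq0)
\]
from $0$ to $i\infty$. The form $g_{(a,0)}$ is proportional to $g$. By Atkin--Lehner theory, $g_{(0,b)}$ is proportional to $\bar g(\tau/p)$. Hence $\sum_ag_{(a,b)}=\sum_{j\bmod p}g_{(0,b)}(\tau+j)$ is proportional to $\bar g$. Each integral is therefore a multiple of $L(g,3)$ or $L(\bar g,3)$, and vanishes.

By Lemma \ref{two}, ${\rm Coker}\,\beta\otimes\C=(\cH_6^{\rm cusp}\otimes\C)/\cH'$. This proves Theorem \ref{B} iii). \qed

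\end{document}
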